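\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent Proof:}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{The price of prolongation:\\ digital rays with few dead ends and digital rays in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how straight digital rays in the plane can be if some of them are allowed to end. Consider a tree of monotone grid paths from the origin to all points within $\ell_1$-distance $N$, in which at most $K$ paths stop early and cannot be prolonged. We prove that the smallest possible deviation of such paths from straight line segments is $\Theta(\log N/\log(2+K/N))$, for all $0\le K\le N^2$. This settles the trade-off problem raised by Chiu, Korman, Suderland and Tokuyama. We obtain it from a tight version of Schmidt's discrepancy theorem for points with signs.

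By examining what a higher-dimensional tree shows on a coordinate plane, we then prove that consistent digital rays in $\Z^d$ have error $\Omega(\log N/\log\log N)$ for every fixed $d$. The previous lower bound was $\Omega(\log^{1/(d-1)}N)$. The new bound is within a factor $O(\log\log N)$ of the known upper bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Digital rays}
Two Euclidean rays from the origin never meet again once they have parted, and every segment that starts at the origin can be prolonged. Rounding segments to the grid does not preserve the first property. One can restore it by choosing the grid paths more carefully, but then the paths have to stray from the segments they represent. We study how far they must stray.

The \emph{level} $|p|$ of a point $p\in\Z^d$ is its $\ell_1$-norm.

\begin{definition}
A \emph{ray system} of radius $N$ gives each point $p\in\Z^d$ with $0<|p|\le N$ a \emph{parent}, which is a grid neighbour of $p$ on level $|p|-1$. The \emph{ray} of $p$ is the path from the origin to $p$ in the resulting tree, and $p^{(t)}$ is its point on level $t$. A \emph{dead end} is a point on a level below $N$ that has no child. The system is \emph{consistent} if it has no dead ends. Its \emph{error} is
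\[
\max_{0<|p|\le N}\ \max_{0\le t\le|p|}\ \Bigl\|\,p^{(t)}-\frac{t}{|p|}\,p\,\Bigr\|_\infty .
\]
\end{definition}

In the literature, consistent systems are known as \emph{consistent digital rays}, general ray systems as \emph{weak} consistent digital rays, and dead ends as \emph{inner leaves}. Error is usually measured by the Hausdorff distance between a ray and its segment. The two measures agree up to constants that depend only on $d$. Indeed, if $\|p^{(t)}-\lambda p\|_\infty\le h$ with $\lambda\ge0$, then $|t-\lambda|p||\le dh$, and hence $\|p^{(t)}-tp/|p|\|_\infty\le(d+1)h$. All logarithms in this paper have base 2, unless another base is indicated.

\paragraph{The goal: trading error for dead ends}
Chun, Korman, N\"ollenburg and Tokuyama~\cite{CKNT} constructed consistent systems with error $O(\log N)$ in every fixed dimension. They showed that this is optimal in the plane, by a reduction to Schmidt's theorem on irregularities of distribution~\cite{Schmidt}. For the planar case see also Luby~\cite{Luby}, and for segments between arbitrary points see Christ, P\'alv\"olgyi and Stojakovi\'c~\cite{CPS}.

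Chiu, Korman, Suderland and Tokuyama~\cite{CKST} noticed that the planar lower bound does not carry over to higher dimensions. A ray that lies in a coordinate plane may be prolongable only by leaving that plane, so the plane by itself may have dead ends. They proved that a planar system with $K$ dead ends on the levels from $N/2$ upwards has error $\Omega(N\log N/(N+K))$, and they deduced a lower bound of $\Omega(\log^{1/(d-1)}N)$ for consistent systems in $\Z^d$. They also gave a planar system with constant error and $\Theta(N^2)$ dead ends. Gibson-Lopez and Zamarripa~\cite{GZ} found the best constant when the number of dead ends is unrestricted.

This left two questions. What is the true trade-off between error and dead ends? The bounds above do not tell whether constant error takes $N\log N$ or $N^2$ of them. And can the error in higher dimensions be a smaller power of $\log N$?

\paragraph{The results}
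We answer both questions.

\begin{theorem}\label{th:tradeoff}
Let $N\ge4$ and $0\le K\le N^2$. The smallest error of a ray system of radius $N$ in $\Z^2$ with at most $K$ dead ends is
\[
\Theta\!\left(\frac{\log N}{\log(2+K/N)}\right).
\]
The lower bound holds even if only the dead ends on levels at least $N/2$ are counted.
\end{theorem}

Thus constant error is possible exactly when $K=N^{1+\Omega(1)}$.

\begin{theorem}\label{th:highdim}
There is a constant $c>0$ such that, for all $d\ge2$ and $N\ge16$, every consistent ray system of radius $N$ in $\Z^d$ has error at least $c\log N/(d\log\log N)$.
\end{theorem}

The optimal error is therefore $(\log N)^{1-o(1)}$ in every fixed dimension. A factor $\log\log N$ remains between Theorem~\ref{th:highdim} and the upper bound of~\cite{CKNT}. We do not close this last gap.

Both theorems come from the following one. The terms in it are defined in Section~\ref{sec:signed}.

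\begin{theorem}\label{th:signed}
Let $N\ge2$ be an integer and let $1\le\kappa\le N$. The smallest discrepancy of a signed point set of height $N$ with at most $\kappa N$ points is $\Theta(\log N/\log(1+\kappa))$.
\end{theorem}

This kind of discrepancy was introduced in~\cite{CKST}, where a lower bound of order $(\log N)/\kappa$ was proved.

\paragraph{Related ideas}
Our approach resembles Haverkort's work on harmonious Hilbert curves~\cite{Haverkort}. He studies a recursive structure through what it \emph{shows} on the faces of a cube. He designs a single rule for which the faces show an exact copy of the lower-dimensional structure, and this strong requirement lets him argue by induction on the level of refinement without any loss.

We design a single rule that distributes a sequence of signs over $b$ cells, so that every cell shows an exact copy of the whole sequence. As a result, the same few negative points correct the error on all levels of refinement. To go to higher dimensions, we look at the system that is visible on a two-dimensional face.

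Three ingredients are borrowed. The passage from dead ends to signed points, and the count of dead ends on a face, are adapted from~\cite{CKST}. Building coordinates digit by digit is van der Corput's method~\cite{vdC}. The lower bound uses a Riesz product, as in Hal\'asz's proof of Schmidt's theorem~\cite{Halasz}, which builds on Roth's method~\cite{Roth}. What is new there is the choice of the factors: they exploit the fact that signed counts are integers.

\paragraph{How to read this paper}
Section~\ref{sec:describing} gives three descriptions of a planar ray system, and Section~\ref{sec:ingredients} shows how to pass between them. Section~\ref{sec:upper} contains the constructions and Section~\ref{sec:lower} the lower bounds; these two sections do not depend on each other. Section~\ref{sec:faces} deals with higher dimensions, and Section~\ref{sec:questions} lists what remains open. A reader who is interested only in Theorem~\ref{th:highdim} can skip Sections~\ref{sec:tracetotree} and~\ref{sec:upper}.

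\section{Describing ray systems}\label{sec:describing}

\subsection{Step patterns}

A step from a point to its parent moves one coordinate towards zero. Hence a planar ray system can be restricted to the points with non-negative coordinates. We call the result a \emph{quadrant system}. Conversely, a quadrant system extends to $\Z^2$ by reflection, since the parents of points on the axes are forced. This keeps the error and multiplies the number of dead ends by four. Points on the axes are never dead ends, so a dead end of a quadrant is also a dead end of the whole plane. It therefore suffices to prove Theorem~\ref{th:tradeoff} for quadrant systems.

We name a point on level $t$ of the quadrant by its first coordinate $x\in\{0,\dots,t\}$. Its parent is the point $x-s_t(x)$ on level $t-1$, where $s_t(x)\in\{0,1\}$. We call $s_t$ the \emph{step pattern} of level $t$. We have $s_t(0)=0$ and $s_t(t)=1$, and any patterns with these boundary values define a quadrant system. We write $\var$ for the total variation of a function of one variable.

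\begin{lemma}\label{lem:pattern}
The map $x\mapsto x-s_t(x)$ is non-decreasing. If there are $\ell$ dead ends on level $t-1$, then $\var s_t=2\ell+1$.
\end{lemma}
\begin{proof}
The first claim holds because $s_t(x+1)-s_t(x)\le1$. The possible children of point $x$ on level $t-1$ are $x$ and $x+1$. So $x$ is a dead end exactly when $s_t(x)=1$ and $s_t(x+1)=0$. As $s_t$ starts with 0 and ends with 1, it has one more rise than it has descents.
\end{proof}

\subsection{Traces}

A trace gives a path for each direction, without requiring that the paths form a tree.

\begin{definition}
A \emph{trace} of height $N$ is a function $X:[0,1]\times\{0,\dots,N\}\to\Z$ such that $X(\xi,0)=0$, $X(0,t)=0$ and $X(1,t)=t$, and such that all \emph{steps} $S_t(\xi)=X(\xi,t)-X(\xi,t-1)$ are $0$ or $1$. Its \emph{deviation} is $\sup|X(\xi,t)-\xi t|$, and its \emph{variation} is $\sum_{t=1}^N\var S_t$.
\end{definition}

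\subsection{Signed point sets}\label{sec:signed}

\begin{definition}
A \emph{signed point set} of height $N$ is a finite collection of points in $[0,1]\times[0,N]$, each with a sign $+1$ or $-1$. Let $F(x,t)$ be the sum of the signs of the points in $[0,x)\times[0,t)$. The \emph{discrepancy} of the set is the supremum of $|F(x,t)-xt|$ over $[0,1]\times[0,N]$.
\end{definition}

With $N$ points, all positive, this is the classical discrepancy after scaling the second coordinate.

\section{Proof ingredients}\label{sec:ingredients}

\subsection{From ray systems to signed point sets}

\begin{lemma}\label{lem:treetoset}
Let $N\ge2$ and $H=\lfloor N/2\rfloor$. Suppose a quadrant system of radius $N$ has error at most $E$, and at most $K$ dead ends on levels at least $N/2$. Then there is a signed point set of height $H$ with at most $H+2K$ points and discrepancy at most $2E+2$.
\end{lemma}
\begin{proof}
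Let $X(\xi,t)$ be the point on level $t$ of the ray of the point $\lceil\xi N\rceil$ on level $N$. By Lemma~\ref{lem:pattern}, $X(\xi,t)$ is non-decreasing in $\xi$. Hence $S_t(\xi)=s_t(X(\xi,t))$ satisfies $\var S_t\le\var s_t$. Moreover, $S_t$ is a left-continuous step function with $S_t(0)=0$.

Put $t_0=N-H=\lceil N/2\rceil$. For each $u\in\{0,\dots,H-1\}$ and each jump of $S_{t_0+u+1}$, say at $\xi_0$, place a point at $(\xi_0,u)$ with the sign of the jump. By Lemma~\ref{lem:pattern} we place at most $H+2K$ points. Their counting function is
\[
F(\xi,\tau)=X(\xi,t_0+\lceil\tau\rceil)-X(\xi,t_0).
\]
This is within $2E$ of $\lceil\tau\rceil\lceil\xi N\rceil/N$, which is within $2$ of $\xi\tau$.
\end{proof}

\subsection{From traces to ray systems}\label{sec:tracetotree}

The paths of a trace may touch and cross each other repeatedly. We avoid this problem by keeping only paths that are far apart. Planarity then controls all rays between them.

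\begin{lemma}\label{lem:tracetotree}
Suppose there is a trace of height $N$ with deviation at most $E$, where $E\ge1$, and variation $V$. Then there is a quadrant system of radius $N$ with error at most $14E$ and at most $V$ dead ends.
\end{lemma}
\begin{proof}
Let $k(t)$ be the largest integer $k\ge0$ with $3E\cdot2^k\le t$, or $0$ if there is none. Note that $2^{-k(t)}t<6E$. Let $\Xi_t$ be the set of multiples of $2^{-k(t)}$ in $[0,1]$, so that $\Xi_{t-1}\subseteq\Xi_t$.

On each level $t\ge1$ we \emph{mark} the points $X(\xi,t)$ with $\xi\in\Xi_t$. They include $0$ and $t$, and they increase strictly with $\xi$. For $k(t)=0$ this is obvious. For $k(t)\ge1$ it holds because consecutive values of $\xi t$ differ by at least $3E$.

At a marked point we set $s_t(X(\xi,t))=S_t(\xi)$, so that its parent is $X(\xi,t-1)$. Every other point copies the value of $s_t$ from the nearest marked point on its left. This defines a step pattern with $\var s_t\le\var S_t$. By Lemma~\ref{lem:pattern} there are at most $V$ dead ends.

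To bound the error, take a point $x$ on level $t\ge1$, and let $x_u$ be the point of its ray on level $u$. Choose consecutive elements $\alpha<\beta$ of $\Xi_t$ with $X(\alpha,t)\le x\le X(\beta,t)$. For $u\le t$, let $\alpha_u<\beta_u$ be the consecutive elements of $\Xi_u$ with $[\alpha,\beta]\subseteq[\alpha_u,\beta_u]$. We claim that
\[
X(\alpha_u,u)\le x_u\le X(\beta_u,u).
\]
This is true for $u=t$. If it is true for some $u\ge1$, then $x_u$ also lies between the marked points $X(\alpha_{u-1},u)$ and $X(\beta_{u-1},u)$. Passing to parents preserves weak inequalities, so the claim follows for $u-1$.

Consequently $|x_u-\alpha u|\le E+2^{-k(u)}u\le7E$ for all $u\le t$. Using this for $u$ and for $t$, we get $|x_u-ux/t|\le14E$. The second coordinate deviates by the same amount.
\end{proof}

\subsection{Centring a function on a rectangle}\label{sec:centring}

Let $g$ be a bounded measurable function on an axis-parallel rectangle $Q$. Its \emph{centred version} is
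\[
g^Q(x,t)=\avg_{(x',t')\in Q}\bigl[g(x,t)-g(x',t)-g(x,t')+g(x',t')\bigr],
\]
where $\avg$ denotes the average with respect to area. We call the bracket a \emph{mixed difference} of $g$. We say that a function is \emph{balanced} on $Q$ if its mean is zero on every horizontal and every vertical line segment across $Q$. The following facts are immediate from the definition.
\begin{itemize}
\item $g^Q$ is balanced on $Q$, and $\sup|g^Q|\le4\sup|g|$.
\item $g-g^Q$ is the sum of a function of $x$ and a function of $t$. Hence $g$ and $g^Q$ have the same mixed differences, and $\avg_Q(gh)=\avg_Q(g^Qh)$ whenever $h$ is balanced on $Q$.
\item $\avg_Q(g\,h^Q)=\avg_Q(g^Qh)$ for every bounded measurable $h$, since both equal $\avg_Q(g^Qh^Q)$.
\end{itemize}

\section{Self-similar signed point sets}\label{sec:upper}

\subsection{The rule}\label{sec:rule}

Fix an integer $b\ge2$ and put $m=2b-1$. Let $P$ be the alternating word ${+}{-}{+}\cdots{-}{+}$ of length $m$, with $b$ plus signs and $b-1$ minus signs. Let $\varepsilon_0,\varepsilon_1,\dots$ be the signs of the infinite word $PPP\cdots$. For $y\ge0$, the indices $ym,\dots,ym+m-1$ form \emph{round}~$y$. The partial sums $\Sigma(n)=\sum_{i<n}\varepsilon_i$ satisfy $\Sigma(ym)=y$, and $\Sigma(n)\in\{y,y+1\}$ for $ym\le n\le(y+1)m$.

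We will give each index $i$ a \emph{digit} $c(i)\in\{0,\dots,b-1\}$. The digits repeat after $b$ rounds, so we need only describe rounds $0,\dots,b-1$. For $0\le a<b$ and $0\le y\le b$, put
\[
W(a,y)=\Bigl\lfloor\frac{(a+1)y}{b}\Bigr\rfloor-\Bigl\lfloor\frac{ay}{b}\Bigr\rfloor\ \in\{0,1\}.
\]
This will be the sum of the signs that digit $a$ has received before round $y$. In round $y$, digit $a$ has a type and a word, according to the following table.
\begin{center}
\begin{tabular}{l|cccc}
$(W(a,y),W(a,y+1))$ & $(0,0)$ & $(0,1)$ & $(1,0)$ & $(1,1)$\\ \hline
type & low & rising & falling & high\\
word & ${+}{-}$ & ${+}$ & ${-}{+}{-}$ & ${-}{+}$
\end{tabular}
\end{center}
We list the digits as follows: first the low digits, then the rising and falling digits together, and then the high digits, each of these three groups in increasing order. We concatenate their words in this order. Lemma~\ref{lem:shows} states that the result is $P$. Each index of round $y$ thus belongs to the word of one digit, and that digit is $c(i)$. Table~\ref{tab:rule} gives an example.

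\begin{table}[ht]
\centering
\caption{The digits for $b=5$. In round 2, digit 2 is falling. Reading the signs of any one digit, row by row, gives the top row again.}\label{tab:rule}
\medskip
\begin{tabular}{c|ccccccccc}
round & $+$ & $-$ & $+$ & $-$ & $+$ & $-$ & $+$ & $-$ & $+$\\ \hline
0 & 0&0&1&1&2&2&3&3&4\\
1 & 0&0&1&1&3&3&2&4&4\\
2 & 0&0&1&2&2&2&3&4&4\\
3 & 0&0&2&1&1&3&3&4&4\\
4 & 0&1&1&2&2&3&3&4&4
\end{tabular}
\end{table}

Let $r(i)$ be the number of indices before $i$ that have the same digit as $i$. We apply the rule recursively to obtain a coordinate with $J$ digits:
\[
\theta^0_i=0,\qquad \theta^J_i=\frac{c(i)+\theta^{J-1}_{r(i)}}{b}\ \in[0,1).
\]
For $\xi\in[0,1]$ and $n\ge0$, let $G_J(\xi,n)$ be the sum of $\varepsilon_i$ over all $i<n$ with $\theta^J_i<\xi$. The main result of this section is that each level of refinement costs only a constant, however large $b$ is.

\begin{theorem}\label{th:rule}
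For all $J\ge0$, $\xi\in[0,1]$ and $0\le n\le b^Jm$, we have $|G_J(\xi,n)-\xi\,\Sigma(n)|\le3J+1$.
\end{theorem}

The upper bound of Theorem~\ref{th:signed} follows. For $\kappa<3$, use the van der Corput set of $N$ positive points, which has discrepancy $O(\log N)$~\cite{vdC}. Otherwise take $b=\lfloor(\kappa+1)/2\rfloor$ and $J=\lceil\log_bN\rceil$, and use the points $(\theta^J_i,i/m)$ with signs $\varepsilon_i$, for $0\le i<mN$. There are at most $\kappa N$ of them, and their signs add up to $N$. Their counting function is $F(x,t)=G_J(x,\lceil mt\rceil)$. Since $|\Sigma(\lceil mt\rceil)-t|\le1$, the discrepancy is at most $3J+2$. As $\kappa\le N$, this is $O(\log N/\log(1+\kappa))$.

\subsection{Proof that every digit shows the whole sequence}

We say that digit $a$ \emph{shows} the sequence of signs $\varepsilon_i$ with $c(i)=a$, taken in order of increasing $i$.

\begin{lemma}\label{lem:shows}
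(i) In each round, the concatenation of the words of the digits is $P$.
(ii) In rounds $0,\dots,b-1$ together, each digit shows $P$. Consequently $\varepsilon_{r(i)}=\varepsilon_i$ for all $i$.
\end{lemma}
\begin{proof}
(i) Fix a round $y<b$, and for $0\le a\le b$ put
\begin{equation}\label{eq:sigma}
\sigma(a)=\lfloor a(y+1)/b\rfloor-\lfloor ay/b\rfloor\ \in\{0,1\}.
\end{equation}
We have $\sigma(0)=0$, $\sigma(b)=1$, and $W(a,y+1)-W(a,y)=\sigma(a+1)-\sigma(a)$. Therefore, in increasing order, rising and falling digits alternate, and both the first and the last of them are rising. Their words concatenate to an alternating word that starts and ends with $+$. Putting copies of ${+}{-}$ in front and copies of ${-}{+}$ behind preserves these properties. Each of the $b$ digits contributes exactly one $+$, so the result is $P$.

(ii) The word of digit $a$ in round $y$ is alternating. It starts with $+$ exactly when $W(a,y)=0$, and it ends with $+$ exactly when $W(a,y+1)=1$. Hence the words of $a$ in successive rounds join up to an alternating word. This word starts and ends with $+$, because $W(a,0)=0$ and $W(a,b)=1$. Each of the $b$ rounds contributes exactly one $+$, so it is $P$. By periodicity, each digit shows $PPP\cdots$.
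\end{proof}

\subsection{Proof of the discrepancy bound}

For $0\le a\le b$, let $A(a,n)$ be the sum of $\varepsilon_i$ over all $i<n$ with $c(i)<a$.

\begin{lemma}\label{lem:onelevel}
For all $0\le a\le b$ and $n\ge0$, we have $|A(a,n)-\frac ab\Sigma(n)|\le3$.
\end{lemma}
\begin{proof}
In $b$ full rounds, $A(a,n)$ and $\frac ab\Sigma(n)$ both increase by $a$. So we may assume that $ym\le n<(y+1)m$ with $y<b$. The signs in the word of a digit $a'$ in round $y'$ add up to $W(a',y'+1)-W(a',y')$. Summing over $a'<a$ and $y'<y$ gives $A(a,ym)=\lfloor ay/b\rfloor$.

Now consider the indices of round $y$ that precede $n$ and have a digit below $a$. Completed words of low and high digits contribute $0$. The rising and falling digits whose words are completed form an initial segment of the alternation rising, falling, rising, \dots, so together they contribute $0$ or $1$. At most one word is incomplete, and it contributes $-1$, $0$ or $1$. Hence $ay/b-2\le A(a,n)\le ay/b+2$. Finally, $ay/b\le\frac ab\Sigma(n)\le ay/b+1$.
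\end{proof}

We now prove Theorem~\ref{th:rule}, by induction on the level of refinement $J$.

\paragraph{Base case $J=0$}
For $n\le m$ we have $\Sigma(n)\in\{0,1\}$, and $G_0(\xi,n)$ is either $0$ or $\Sigma(n)$. So the bound holds.

\paragraph{Induction}
Let $J\ge1$, and write $\xi=(a+\xi')/b$ with $a\in\{0,\dots,b-1\}$ and $\xi'\in[0,1]$. We have $\theta^J_i<\xi$ if and only if either $c(i)<a$, or $c(i)=a$ and $\theta^{J-1}_{r(i)}<\xi'$. Let $n'$ be the number of indices $i<n$ with digit $a$. By Lemma~\ref{lem:shows}(ii), digit $a$ occurs $m$ times in every block of $b$ rounds, so $n'\le b^{J-1}m$. The same lemma gives
\[
G_J(\xi,n)=A(a,n)+G_{J-1}(\xi',n'),\qquad \Sigma(n')=A(a+1,n)-A(a,n).
\]
It follows that
\begin{align*}
G_J(\xi,n)-\xi\,\Sigma(n)={}&(1-\xi')\bigl(A(a,n)-\tfrac ab\Sigma(n)\bigr)+\xi'\bigl(A(a+1,n)-\tfrac{a+1}b\Sigma(n)\bigr)\\
&+\bigl(G_{J-1}(\xi',n')-\xi'\,\Sigma(n')\bigr).
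\end{align*}
The first line is at most $3$ in absolute value, by Lemma~\ref{lem:onelevel}. The second is at most $3(J-1)+1$, by the induction hypothesis. This proves Theorem~\ref{th:rule}.

\subsection{Ray systems with few dead ends}

Let $N\ge2$ and $J=\lceil\log_bN\rceil$. Let $g_j(\eta)=G_J(\eta,(j+1)m)-G_J(\eta,jm)$ be the contribution of round $j$.

\begin{lemma}\label{lem:round}
Each function $g_j$ takes values in $\{-1,0,1,2\}$, and $\var g_j\le m$.
\end{lemma}
\begin{proof}
Round $j$ has $m$ points, which gives the bound on the variation. Write $\eta=(a+\eta')/b$ as above, and let $\sigma$ be as in~\eqref{eq:sigma} for round $j\bmod b$. The digits below $a$ contribute $\sigma(a)$ to $g_j(\eta)$. The digits above $a$ contribute nothing. Digit $a$ contributes the sum of some of the signs of its word. If $a$ is not falling, this sum lies between $-1$ and $1$. If $a$ is falling, it lies between $-2$ and $1$, but then $\sigma(a)=1$.
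\end{proof}

The steps of a trace must be $0$ or $1$, so we cannot use the values $g_j$ as steps directly. Instead we spread each round over a block of levels. The blocks get longer as the direction approaches an axis.

\begin{lemma}\label{lem:trace}
For all $b\ge2$ and $N\ge2$, there is a trace of height $N$ with deviation at most $12J+16$ and variation $O(bN)$.
\end{lemma}
\begin{proof}
We define $X(\xi,\cdot)$ for $\xi\le1/2$, and we put $X(\xi,t)=t-X(1-\xi,t)$ for $\xi>1/2$. Let $k_0=\lceil\log N\rceil$. For $\xi\le2^{-k_0-1}$ all steps are $0$, which gives deviation at most $1$.

For $1\le k\le k_0$, \emph{sector} $k$ is the interval $(2^{-k-1},2^{-k}]$. Let $\xi$ be in sector $k$, let $L=2^{k+3}\ge16$, and write $L\xi=4+4\eta$ with $\eta\in(0,1]$. Divide the steps into blocks of $L$ consecutive steps, numbered $j=0,1,\dots$. In block $j$, the first $4+4g_j(\eta)$ steps are $1$ and the others are $0$. By Lemma~\ref{lem:round} this number lies between $0$ and $12$, so the definition makes sense.

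For $jL\le N$ we have $X(\xi,jL)=4j+4G_J(\eta,jm)$ and $\xi jL=4j+4\eta j$. By Theorem~\ref{th:rule}, these differ by at most $12J+4$. Within a block, $X$ increases by at most $12$ and $\xi t$ increases by at most $8$. So the deviation is at most $12J+16$.

To bound the variation, restrict the steps to one sector and extend them by zero outside it. Summed over the steps of one block, the variation is then at most $4\var g_j+24\le4m+24$. Sector $k$ has at most $N/2^{k+3}+1$ blocks. The mirrored sectors contribute equally much, and the junction at $\xi=1/2$ adds at most $1$ per step. So the variation is at most
\[
N+2(4m+24)\sum_{k=1}^{k_0}\bigl(N/2^{k+3}+1\bigr)=O(bN).
\]
\end{proof}

We can now prove the upper bound of Theorem~\ref{th:tradeoff}. By Lemmas~\ref{lem:tracetotree} and~\ref{lem:trace}, there is an absolute constant $C$ such that, for every $b\ge2$, some planar ray system of radius $N$ has at most $CbN$ dead ends and error $O(1+\log N/\log b)$. If $K\ge2CN$, we take $b=\lfloor K/(CN)\rfloor$. Since $K\le N^2$, the error is $O(\log N/\log(2+K/N))$. If $K<2CN$, we take the consistent system of~\cite{CKNT}, which has error $O(\log N)$.

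\section{The limits of signed point sets}\label{sec:lower}

\subsection{The lower bound and its consequences}

\begin{theorem}\label{th:lower}
Let $N\ge2$ and $\kappa\ge1$. Every signed point set of height $N$ with at most $\kappa N$ points has discrepancy at least
\[
\frac{\log N}{600\,\log(2^{13}\kappa)}.
\]
\end{theorem}

This is the lower bound of Theorem~\ref{th:signed}. It also gives the lower bound of Theorem~\ref{th:tradeoff}, for every $K\ge0$, as follows. Consider a quadrant system of radius $N\ge4$ with error $E$ and at most $K$ dead ends on levels at least $N/2$. The ray of $(1,1)$ shows that $E\ge1/2$. With $H=\lfloor N/2\rfloor\ge N/3$, Lemma~\ref{lem:treetoset} and Theorem~\ref{th:lower} yield
\begin{equation}\label{eq:quadrant}
6E\ \ge\ 2E+2\ \ge\ \frac{\log H}{600\log\bigl(2^{13}(1+6K/N)\bigr)}\ =\ \Omega\!\left(\frac{\log N}{\log(2+K/N)}\right).
\end{equation}

In the rest of this section we prove Theorem~\ref{th:lower}. The idea is that a rectangle of area about $1/2$ must have an error, because its signed count is an integer, no matter how many points it contains. This holds for every aspect ratio. If two aspect ratios differ by a large power of $\kappa$, there are too few points to make the corresponding errors cancel.

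Let $N'$ be the power of two with $N/2<N'\le N$, and let $M$ be the power of two with $2^{12}\kappa\le M<2^{13}\kappa$. Let $h$ be the largest integer with $M^h\le N'$. Then $M^{h+1}\ge2N'>N$, so $h+1\ge\log N/\log M$.

We work on $\Omega=[0,1)\times[0,N')$, and all rectangles are half-open in the same way. Let $\nu$ be the signed counting measure of the points minus Lebesgue measure, and let $|\nu|$ be its total variation measure. Then
\begin{equation}\label{eq:mass}
|\nu|(\Omega)\le\kappa N+N'\le3\kappa N'.
\end{equation}
Put $D(x,t)=F(x,t)-xt$. A mixed difference of $D$ is, up to sign, the $\nu$-measure of the rectangle spanned by its two arguments. In particular, for every rectangle $Q\subseteq\Omega$,
\begin{equation}\label{eq:centredsmall}
|D^Q|\le|\nu|(Q)\quad\text{on }Q.
\end{equation}

\subsection{Proof that each aspect ratio contributes}

\begin{lemma}\label{lem:patch}
Let $Q\subseteq\Omega$ be a rectangle of area $1$, divided into $M\times M$ congruent cells. There is a function $f$ on $Q$ that is balanced, is constant on each cell, satisfies $|f|\le1$, and has
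\[
\avg_Q(Df)\ \ge\ \frac1{192}-\frac{|\nu|(Q)}{2M}.
\]
\end{lemma}
\begin{proof}
Choose two points of $Q$ independently and uniformly. The rectangle they span has area $uv$, where $u$ and $v$ are independent and each is distributed as the distance between two uniform points of $[0,1]$. The corresponding mixed difference of $D$ is, up to sign, an integer minus $uv$. So its absolute value is at least $\min(uv,1-uv)\ge uv-u^2v^2$. Since $u$ has mean $1/3$ and $u^2$ has mean $1/6$, the expected absolute value is at least $1/9-1/36=1/12$. The same mixed difference is a signed sum of four values of $D^Q$, each at a uniformly distributed point. Hence
\[
\avg_Q|D^Q|\ge1/48.
\]

Let $\bar D$ be obtained from $D^Q$ by averaging over each cell. Suppose $x$ and $x''$ belong to the same column $V$ of cells. Then $D^Q(x,t)-D^Q(x'',t)$ is an average of mixed differences of $D$ over rectangles inside $V$. So its absolute value is at most $|\nu|(V)$. The same applies to rows. On the cell in column $V$ and row $R$, we therefore have $|D^Q-\bar D|\le|\nu|(V)+|\nu|(R)$. Averaging over the cells gives $\avg_Q|D^Q-\bar D|\le2|\nu|(Q)/M$.

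Let $s$ be the sign of $\bar D$, and take $f=s^Q/4$. This function is balanced, is constant on each cell, and satisfies $|f|\le1$. By Section~\ref{sec:centring},
\[
4\avg_Q(Df)=\avg_Q(D^Qs)=\avg_Q|\bar D|\ \ge\ \frac1{48}-\frac{2|\nu|(Q)}M.
\]
\end{proof}

For each $j\in\{0,\dots,h\}$, tile $\Omega$ by the $N'$ rectangles of width $M^{-j}$ and height $M^j$. Let $f_j$ be the function on $\Omega$ that is given by Lemma~\ref{lem:patch} on each of these tiles. It is constant on the cells of the grid with width $M^{-j-1}$ and height $M^{j-1}$. Averaging over the tiles and using~\eqref{eq:mass}, we get
\begin{equation}\label{eq:linear}
\avg_\Omega(Df_j)\ \ge\ \frac1{192}-\frac{3\kappa}{2M}.
\end{equation}

\subsection{Proof that the contributions add up}

\begin{lemma}\label{lem:products}
Let $I$ be a non-empty subset of $\{0,\dots,h\}$, with smallest element $i$ and largest element $j$. Let $f_I=\prod_{k\in I}f_k$. Then $\avg_\Omega f_I=0$ and $|\avg_\Omega(Df_I)|\le3\kappa M^{-(j-i)}$.
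\end{lemma}
\begin{proof}
Tile $\Omega$ by rectangles of width $M^{-j}$ and height $M^i$. There are $N'M^{j-i}$ of them. Let $Q$ be one such tile.

On a horizontal segment across $Q$, the factor $f_j$ has mean zero. All other factors are constant on it, because $M^{-k-1}\ge M^{-j}$ for $k<j$. On a vertical segment across $Q$, the factor $f_i$ has mean zero. All other factors are constant on it, because $M^{k-1}\ge M^i$ for $k>i$. So $f_I$ is balanced on $Q$, which proves the first claim.

By~\eqref{eq:centredsmall} and $|f_I|\le1$, it also follows that $|\avg_Q(Df_I)|=|\avg_Q(D^Qf_I)|\le|\nu|(Q)$. Averaging over the tiles and using~\eqref{eq:mass} proves the second claim.
\end{proof}

Now consider the Riesz product
\[
\Psi=\prod_{j=0}^h(1+f_j)=1+\sum_{I\ne\emptyset}f_I .
\]
It is non-negative, and its average is $1$ by Lemma~\ref{lem:products}. Hence
\[
2\sup|D|\ \ge\ \avg_\Omega(D\Psi)-\avg_\Omega D\ =\ \sum_{I\neq\emptyset}\avg_\Omega(Df_I).
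\]
We group the sets $I$ by their smallest element $i$. The set $\{i\}$ contributes at least the right-hand side of~\eqref{eq:linear}. For each $k\ge1$, at most $2^{k-1}$ sets have smallest element $i$ and largest element $i+k$. By Lemma~\ref{lem:products}, all these sets together contribute at most
\[
\sum_{k\ge1}2^{k-1}\cdot3\kappa M^{-k}=\frac{3\kappa}{M-2}\le\frac{4\kappa}M
\]
in absolute value. Since $\kappa/M\le2^{-12}$, we conclude that
\[
2\sup|D|\ \ge\ (h+1)\Bigl(\frac1{192}-\frac{11\kappa}{2M}\Bigr)\ \ge\ \frac{h+1}{300}\ \ge\ \frac{\log N}{300\log(2^{13}\kappa)}.
\]
This proves Theorem~\ref{th:lower}, and completes the proofs of Theorems~\ref{th:tradeoff} and~\ref{th:signed}.

\section{Consistent ray systems in higher dimensions}\label{sec:faces}

\subsection{The visible system on a face}

Consider a ray system of radius $N$ in $\Z^d$. Let $\Phi$ be the two-dimensional face of the positive orthant that consists of the points with $p_1,p_2\ge0$ and $p_3=\dots=p_d=0$. The parent of a point of $\Phi$ lies in $\Phi$. So the system \emph{shows} a quadrant system on $\Phi$, whose error is at most that of the whole system.

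The visible system may have dead ends, even if the whole system is consistent. However, the rays that leave $\Phi$ have to stay close to it, and there is limited room for them. The following count is essentially that of~\cite{CKST}.

\begin{lemma}\label{lem:face}
A consistent ray system of radius $N$ in $\Z^d$ with error $E$ shows a quadrant system on $\Phi$ that has at most $N(4E+1)^{d-2}$ dead ends on levels at least $N/2$.
\end{lemma}
\begin{proof}
Let $q$ be a dead end of the visible system on a level $t\ge N/2$. Since the whole system is consistent, we can choose a point $p$ on level $N$ whose ray passes through $q$.

Different dead ends give different points $p$. Otherwise, one ray would pass through two of them. The part of that ray up to the later one lies in $\Phi$, so the earlier one would have a child in $\Phi$.

As $q$ is not on an axis, we have $p_1,p_2>0$. For $i\ge3$ we have $q_i=0$, so $t|p_i|/N\le E$, and therefore $|p_i|\le2E$. Thus there are at most $4E+1$ choices for each of $p_3,\dots,p_d$, and at most $N$ choices for $p_1$. These coordinates determine $p_2$.
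\end{proof}

\subsection{Proof of the lower bound in all dimensions}

We now prove Theorem~\ref{th:highdim}. Let $E$ be the error of a consistent system of radius $N\ge16$ in $\Z^d$. If $E\ge\log N$, there is nothing to prove. Otherwise, by Lemma~\ref{lem:face}, the system visible on $\Phi$ has at most $K=N(4\log N+1)^{d-2}$ dead ends on levels at least $N/2$. We have $\log(2+K/N)=O(d\log\log N)$, with an absolute constant. So~\eqref{eq:quadrant} gives $E=\Omega(\log N/(d\log\log N))$, as required.

\section{Remaining questions for theory and practice}\label{sec:questions}

\paragraph{The last factor in higher dimensions}
For fixed $d\ge3$, the optimal error of consistent ray systems lies between $\Omega(\log N/\log\log N)$ and $O(\log N)$. Counting the dead ends on a face cannot raise the lower bound any further. Indeed, by Theorem~\ref{th:tradeoff}, a face can have error $O(\log N/\log\log N)$ with only $N\sqrt{\log N}$ dead ends. For large $N$, this is well within what Lemma~\ref{lem:face} permits for an error of that order. A matching construction would have to prolong these dead ends into the neighbouring planes without spoiling the rays there. We do not have such a construction.

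\paragraph{Constants}
We made no attempt to optimize the constants. By Theorem~\ref{th:tradeoff}, the best error with $N^{1+\delta}$ dead ends is $\Theta(1/\delta)$ for $0<\delta\le1$ and $N\ge2^{1/\delta}$. For applications on grids of moderate size, it would be useful to know the hidden constant, and to have a direct way to compute the parent of a point without going through a trace.

\paragraph{Signed point sets in more dimensions}
For boxes in three or more dimensions, negative points can be allowed in the same way. How much do they help? In particular, is there a single rule for such boxes in which every cell, in every coordinate direction, shows the whole sequence of signs?

\end{document}
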